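\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\ch}{\operatorname{Ch}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The Mazur-Ulam property for uniform algebras]
{A short proof of the Mazur-Ulam property for uniform algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tingley's problem, Mazur-Ulam property, uniform algebras, Choquet boundary}
\subjclass[2020]{46B04, 46B20, 46J10}

\begin{abstract}
We give a short elementary proof of Hatori's theorem that a surjective isometry from the unit sphere of a uniform algebra onto that of a complex Banach space has a real-linear extension. The idea is to translate a single distance estimate to infinity along the kernel of a point evaluation. The method also covers real target spaces and algebras without unit.
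\end{abstract}

\maketitle

\section{Introduction}

Tingley \cite{tingley} asked in 1987 whether the unit sphere determines a Banach space in the following strong sense: must every surjective isometry between two unit spheres be the restriction of a real-linear isometry? In the terminology of Cheng and Dong \cite{chengdong}, a Banach space has the \emph{Mazur-Ulam property} if the answer is yes whenever it is the source and the target is a real Banach space. It has the \emph{complex Mazur-Ulam property} \cite{hatori} if the answer is yes for all complex targets. Tan, Huang and Liu \cite{thl} obtained the former property for generalized lush spaces, and Mori and Ozawa \cite{moriozawa} for unital $C^*$-algebras.

Hatori, Oi and Shindo Togashi \cite{HOST} answered the question when both spaces are uniform algebras. Hatori \cite[Theorem 4.5]{hatori} then proved that uniform algebras have the complex Mazur-Ulam property. His proof labels the maximal convex subsets of both spheres and follows the action of the unit circle on the labels by a counting argument with Hausdorff distances. It relies on the preservation of these sets and of their opposites, and on a two-point interpolation lemma and an additive Bishop lemma from \cite{HOST}. See \cite{cabezas,hatori2} for further developments of this method. In September 2026 a preprint of OpenAI \cite{openai} gave a positive answer for all Banach spaces. That proof realizes a maximal defect in an ultrapower, aligns two chords by Darbo's fixed point theorem, excludes the resulting configuration by convexity estimates, and ends with the Mazur-Ulam theorem.

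In this paper we prove Hatori's theorem directly (Theorem \ref{main}). We work at one point of the Choquet boundary at a time. The distance to a face gives a lower bound for a linear functional on the target. Translating this bound along the kernel of the point evaluation turns it into an identity, and linearity follows. The proof uses the Hahn-Banach and Banach-Alaoglu theorems and two textbook properties of the Choquet boundary, and no earlier result on Tingley's problem. Our conclusions are all contained in the theorem of \cite{openai}; the contribution is the proof, whose main step is Proposition \ref{criterion}.

\section{Where does a convex set go?}

We write $S(E)$ for the unit sphere of a Banach space $E$, $d(a,F)$ for the distance from a point to a set, and $\T$ for the unit circle in $\C$. Complex spaces are regarded as real ones unless we say otherwise. Throughout, $T:S(E)\to S(B)$ is a surjective isometry. Its homogeneous extension is given by $\widetilde T(ra)=rT(a)$ for $r\ge0$ and $a\in S(E)$. This is a norm-preserving bijection of $E$ onto $B$, so our only task is to show that it is real-linear.

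The first lemma is known, by work of Cheng and Dong \cite[Lemma 5.1]{chengdong} and Tanaka \cite[Lemma 3.5]{tanaka}. We include a quick proof. The device of pulling back an antipode goes back to Fang and Wang \cite{fangwang}.

\begin{lemma}\label{convex}
For every convex set $F\subset S(E)$ there is a real-linear functional $\varphi:B\to\R$ with $\|\varphi\|\le1$ and $\varphi=1$ on $T(F)$.
\end{lemma}

\begin{proof}
By weak$^*$ compactness it suffices to treat finitely many points $a_1,\dots,a_n\in F$. Let $a_0\in F$ be their mean. We show by induction on $m\le n$ that some functional of norm one equals $1$ at $T(a_0),\dots,T(a_m)$. For $m=0$ this is the Hahn-Banach theorem.

Suppose it holds for some $m<n$, and let $b$ be the mean of $T(a_0),\dots,T(a_m)$. Then $\|b\|=1$ and $\|T(a_0)+b\|=2$. Hence $c=T^{-1}(-b)$ satisfies
\[
2=\|a_0-c\|\le\frac1n\sum_{j=1}^n\|a_j-c\|\le2,
\]
and so $\|T(a_{m+1})+b\|=\|a_{m+1}-c\|=2$. A norming functional for $T(a_{m+1})+b$ equals $1$ at $T(a_{m+1})$ and at $b$. It therefore equals $1$ at each of the unit vectors of which $b$ is the mean.
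\end{proof}

\section{The distance from a function to a face}

Let $A$ be a uniform algebra on a compact Hausdorff space $X$, that is, a closed subalgebra of $C(X,\C)$ which contains the constants and separates points. We use two standard properties of its Choquet boundary $\ch(A)$; see \cite[Chapter 2]{browder}.
\begin{itemize}
\item[(a)] Every $f\in A$ attains its maximum modulus on $\ch(A)$.
\item[(b)] If $x\in\ch(A)$ and $U$ is an open neighborhood of $x$, then there is $v\in A$ with $v(x)=1=\|v\|$ and $|v|<1$ on $X\setminus U$.
\end{itemize}

The next lemma is a variant of the additive Bishop lemma \cite[Section 5]{HOST}, and inequality \eqref{stolz} is that of the Urysohn-type lemma of Cascales, Guirao and Kadets \cite{cgk}. A fractional power takes the place of the conformal maps used in those papers.

\begin{lemma}\label{distance}
Let $x\in\ch(A)$, $\lambda\in\T$, $f\in S(A)$ and $0<\varepsilon<1$. There is $g\in S(A)$ with $g(x)=\lambda$ and $\|g-f\|\le|\lambda-f(x)|+3\varepsilon$.
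\end{lemma}

\begin{proof}
Let $U$ be the open set on which $|f-f(x)|<\varepsilon$, and take $v$ as in (b). For $t>0$ put
\[
w=\Bigl(\frac{1-v}{2}\Bigr)^{t}\qquad\text{(principal branch)}.
\]
Then $w\in A$, because $(1-z)^t$ is a uniform limit of polynomials on the closed unit disk. We have $w(x)=0$, $|w|\le1$ and $|\arg w|\le\pi t/2$. On the compact set $X\setminus U$ the function $1-v$ has no zero, so there $w\to1$ uniformly as $t\to0$. Fix $t\le2\varepsilon/\pi$ so small that $|1-w|\le\varepsilon$ on $X\setminus U$. On all of $X$,
\begin{equation}\label{stolz}
|1-w|\le(1-|w|)+\bigl||w|-w\bigr|\le1-(1-\varepsilon)|w|.
\end{equation}
Hence $g=\lambda(1-w)+(1-\varepsilon)wf$ satisfies $\|g\|\le1$ and $g(x)=\lambda$. Finally,
\[
g-f=(1-w)(\lambda-f)-\varepsilon wf
\]
has modulus at most $|\lambda-f(x)|+2\varepsilon$ on $U$, and at most $3\varepsilon$ on $X\setminus U$.
\end{proof}

\section{A criterion for linearity and the main theorem}

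Estimating a functional through distances to faces is a familiar step in this subject \cite{hatori,moriozawa,thl}. On the sphere itself, such estimates determine $\re(\overline\lambda p(a))$ only when $\overline\lambda p(a)$ is real, where $p$ is the complex functional defining the faces. Step 2 below removes this restriction. Its passage to infinity is in the spirit of Figiel's theorem on isometric embeddings \cite{figiel}.

\begin{prop}\label{criterion}
Let $p:E\to\C$ be real-linear with $\|p\|\le1$ and $\ker p\ne\{0\}$. Suppose that for every $\lambda\in\T$ the set $F_\lambda=\{a\in S(E):p(a)=\lambda\}$ is non-empty and
\begin{equation}\label{hyp}
d(a,F_\lambda)\le|\lambda-p(a)|,\qquad a\in S(E).
\end{equation}
Then $h=p\circ\widetilde T^{-1}:B\to\C$ is real-linear.
\end{prop}

\begin{proof}
The map $h$ is positively homogeneous and $|h(y)|\le\|y\|$. Each $F_\lambda$ is convex, so Lemma \ref{convex} gives a real-linear functional $\varphi_\lambda$ with $\|\varphi_\lambda\|\le1$ and $\varphi_\lambda=1$ on $T(F_\lambda)$. For $y\in S(B)$, \eqref{hyp} yields
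\[
\varphi_\lambda(y)\ge1-d(y,T(F_\lambda))\ge1-|\lambda-h(y)|.
\]
By positive homogeneity,
\begin{equation}\label{key}
\varphi_\lambda(y)\ge\|y\|-\bigl|\,\|y\|\lambda-h(y)\bigr|,\qquad y\in B,\ \lambda\in\T.
\end{equation}

\emph{Step 1. If $\varphi_\lambda(y+z)=0$ for all $\lambda\in\T$, then $h(z)=-h(y)$.}
Choose $\lambda$ with $h(y)=|h(y)|\lambda$. Applying \eqref{key} to $y$ and to $z$ gives
\[
|h(y)|\le\varphi_\lambda(y)=-\varphi_\lambda(z)
\le\bigl|\,\|z\|\lambda-h(z)\bigr|-\|z\|\le|h(z)|.
\]
By symmetry $|h(z)|\le|h(y)|$, so equality holds throughout. Equality in the last inequality forces $-h(z)$ to be a non-negative multiple of $\lambda$ (trivially so if $z=0$). Thus $-h(z)=|h(y)|\lambda=h(y)$. Taking $z=-y$, we see in particular that $h$ is odd.

\emph{Step 2. Translation along the kernel.}
Since $\ker p\ne\{0\}$, there is $k\in S(B)$ with $h(k)=0$. Then also $h(-k)=0$, and \eqref{key} applied to $\pm k$ shows that $\varphi_\lambda(k)=0$ for every $\lambda$. Fix $y\in B$. By Step 1,
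\[
h(y+nk)=-h(-y)=h(y),\qquad n=1,2,\dots.
\]
Put $r_n=\|y+nk\|$, so that $r_n\to\infty$. Applying \eqref{key} to $y+nk$, we obtain
\[
\varphi_\lambda(y)=\varphi_\lambda(y+nk)\ge r_n-\bigl|r_n-\overline\lambda h(y)\bigr|
\longrightarrow\re\bigl(\overline\lambda h(y)\bigr).
\]
Both $\varphi_\lambda$ and $\re(\overline\lambda h)$ are odd, so this inequality between them is an equality. Therefore $h=\varphi_1+i\varphi_i$, which is real-linear.
\end{proof}

We can now prove Hatori's theorem.

\begin{theorem}\label{main}
Let $A$ be a uniform algebra and $B$ a complex Banach space. Every surjective isometry $T:S(A)\to S(B)$ extends to a surjective real-linear isometry of $A$ onto $B$. If $A\ne\C$, then $B$ may be any real Banach space.
\end{theorem}

\begin{proof}
Suppose that $A\ne\C$. For $x\in\ch(A)$, the evaluation $p(f)=f(x)$ has non-zero kernel and satisfies \eqref{hyp} by Lemma \ref{distance}. By Proposition \ref{criterion}, the map $y\mapsto(\widetilde T^{-1}y)(x)$ is real-linear. By (a), a function in $A$ is determined by its values on $\ch(A)$. Hence $\widetilde T^{-1}$ is real-linear, and so is $\widetilde T$.

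Suppose that $A=\C$ and $B$ is complex, and put $b=T(1)$. The map $\lambda\mapsto T^{-1}(\lambda b)$ of $\T$ into itself preserves Euclidean distances and fixes $1$, so it is the identity or complex conjugation. Accordingly $\widetilde T$ is $\zeta\mapsto\zeta b$ or $\zeta\mapsto\overline\zeta b$.
\end{proof}

\section{The case of a real target space}

The proof of Theorem \ref{main} is complete. With little more work the method gives the statement conjectured in \cite[Section 6]{hatori}. In dimension one we use a theorem of Day \cite{day}: a real normed space in which $\|y+z\|^2+\|y-z\|^2=4$ for all unit vectors $y,z$ is an inner product space.

\begin{cor}
Let $Y$ be a locally compact Hausdorff space. Every non-zero closed subalgebra $A$ of $C_0(Y,\C)$, and in particular every uniform algebra, has the Mazur-Ulam property.
\end{cor}

\begin{proof}
If $\dim A=1$, identify the Banach space $A$ with $\C$. Step 1 above does not use the kernel, so it applies with $p$ the identity and shows that $T$ is odd. Thus $\|T(\lambda)\pm T(\mu)\|=|\lambda\pm\mu|$ for $\lambda,\mu\in\T$, and $B$ is an inner product space by Day's theorem. The map $\widetilde T$ then preserves real inner products, so it is real-linear.

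Let $\dim A\ge2$. Form $X$ from $Y\cup\{\infty\}$ by identifying the points that $A$ does not separate. Then $A_1=A+\C1$ is a uniform algebra on $X$, and $A=\{f\in A_1:f(\infty)=0\}$. Let $x\in\ch(A_1)\setminus\{\infty\}$. Compose a function given by (b), for $U=X\setminus\{\infty\}$, with a suitable automorphism of the disk. This gives $e\in A$ with $e(x)=1=\|e\|$.

Now run the proof of Lemma \ref{distance} in $A_1$ for $f\in S(A)$. Shrink $U$ so that also $|e-1|<\varepsilon$ on $U$, and put
\[
g=\lambda e(1-w)+(1-\varepsilon)wf.
\]
Then $g\in S(A)$ and $g(x)=\lambda$. Moreover $g-f=(1-w)(\lambda e-f)-\varepsilon wf$ has norm at most $|\lambda-f(x)|+3\varepsilon$. So Proposition \ref{criterion} applies to the evaluation at $x$ on $A$. By (a) these evaluations separate the elements of $A$, and $\widetilde T$ is real-linear as before.
\end{proof}

\section{Remarks}

Proposition \ref{criterion} uses two features of the modulus on $\C$: strict convexity in Step 1 and differentiability in Step 2. It therefore holds when $p$ takes values in any real Hilbert space $H$, with $S(H)$ in place of $\T$. The same proof then gives $\varphi_\lambda(y)=\langle h(y),\lambda\rangle$ for all $\lambda\in S(H)$.

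The proposition involves a single map $p$ and never compares faces belonging to different points of the boundary. This is why no classification of maximal convex sets and no interpolation at two points is needed.

\end{document}
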